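\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\title{On the converse of the Bennewitz conjecture, and the behaviour of the
Titchmarsh--Weyl matrix on the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A real limit-point differential expression of order $2n$ on $[0,\infty)$ is shown to
satisfy a HELP inequality if and only if, on the imaginary axis, the real part of its
Titchmarsh--Weyl matrix is dominated by the imaginary part. Nothing is assumed about the
spectrum, and the same data fix the square root of the best constant to within $1$.
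We prove the converse of the Bennewitz conjecture, which Brown and Marletta left open,
and remove meromorphy from the direct statement. For classes of expressions which include
those with unit weight and those with unit leading coefficient, we extend to every order
the criteria in terms of the coefficients found by Bennewitz and Kostenko for $n=1$.
\end{abstract}

\section{Introduction}

In \cite{BM}, Brown and Marletta proved a conjecture of Bennewitz concerning the expression
\begin{equation}\label{tau}
\tau f=\frac1w\sum_{j=0}^n(-1)^j\bigl(p_jf^{(j)}\bigr)^{(j)}
\end{equation}
on $[0,\infty)$ and the associated HELP inequality
\begin{equation}\label{help}
\Bigl(\int_0^\infty\sum_{j=0}^np_j|f^{(j)}|^2\Bigr)^2
\le K\int_0^\infty|f|^2w\int_0^\infty|\tau f|^2w .
\end{equation}
Their theorem is a sufficient condition for (\ref{help}) when $w=1$, the coefficients are
smooth and the Titchmarsh--Weyl matrices are meromorphic. Our aim is to find conditions
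which are necessary as well as sufficient, without these restrictions. Throughout, the
coefficients are real, $p_n>0$ and $w>0$ almost everywhere, and
$1/p_n,p_{n-1},\dots,p_0,w$ are integrable on bounded intervals. As in \cite{BM},
infinity is of limit-point type: the deficiency indices are $(n,n)$.

We first fix notation and recall the $M$-matrices; see \cite{Nai,DM} for the standard
facts. The norm and inner product of $L^2_w(0,\infty)$ are $\|\cdot\|$ and
$(\cdot,\cdot)$, and $\langle\cdot,\cdot\rangle$ is the inner product of $\Cc^n$.
Let $\Delta$ be the maximal domain of $\tau$, and let $\Delta_0$ consist of its elements
with bounded support. With the quasi-derivatives $f^{[n]}=p_nf^{(n)}$ and
$f^{[n+j]}=p_{n-j}f^{(n-j)}-(f^{[n+j-1]})'$, put
\[
u_f=\bigl(f^{(j)}(0)\bigr)_{j=0}^{n-1},\qquad
v_f=\bigl(f^{[2n-1-j]}(0)\bigr)_{j=0}^{n-1}.
\]
The map $f\mapsto(u_f,v_f)$ is continuous in the graph norm and takes $\Delta_0$ onto
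$\Cc^{2n}$. Its kernel is the minimal domain, $\Delta_0$ is dense in $\Delta$, and
\begin{equation}\label{green}
(\tau f,g)-(f,\tau g)=\langle v_f,u_g\rangle-\langle u_f,v_g\rangle
\qquad(f,g\in\Delta).
\end{equation}
Write $D[f,g]=\int_0^\infty\sum_jp_jf^{(j)}\overline{g^{(j)}}$ and $D[f]=D[f,f]$.
If $f\in\Delta$, $g^{(n-1)}$ is locally absolutely continuous, and one of $f,g$ has
bounded support, then
\begin{equation}\label{dir}
D[f,g]=(\tau f,g)-\langle v_f,u_g\rangle .
\end{equation}
We say that {\em a HELP inequality holds} if (\ref{help}) is true on $\Delta_0$ with a
finite $K$. By density it is then true on $\Delta$ with the same $K$, if $D[f]$ is defined
by (\ref{dir}). In the strong limit-point case this $D[f]$ is the improper integral in
(\ref{help}), so the definition agrees with the usual one.

The conditions $u_f=0$ and $v_f=0$ define the selfadjoint Dirichlet and Neumann operators
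$T_D$ and $T_N$. For non-real $\lambda$, the matrix $M_D(\lambda)$ is defined by
$v_\psi=M_D(\lambda)u_\psi$ for all solutions $\psi\in\Delta$ of $\tau\psi=\lambda\psi$,
and $M_N=-M_D^{-1}$. With these signs both are Nevanlinna functions,
$M_D(\bar\lambda)=M_D(\lambda)^*$, and
\begin{equation}\label{im}
\langle\Im M_D(\lambda)u_\psi,u_\psi\rangle=\Im\lambda\,\|\psi\|^2 .
\end{equation}
The limits
\[
\sigma_D=\lim_{y\downarrow0}iyM_D(iy),\qquad \sigma_N=\lim_{y\downarrow0}iyM_N(iy)
\]
always exist. In the meromorphic case they are the residues at $0$.

Everitt \cite{Ev} characterised the second order inequality by the sign of
$\Im(\lambda^2m(\lambda))$ in sectors of the complex plane. Criteria of this type were
later found for higher order equations \cite{Ben84,Dias}, for Hamiltonian systems
\cite{BEM} and for abstract symmetric operators \cite{Lan}. For meromorphic $M_N$, Dias
\cite{Dias} obtained an inequality when $\sigma_D$ or $\sigma_N$ is invertible. Bennewitz
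conjectured that
\begin{equation}\label{rank}
\rank\sigma_D+\rank\sigma_N=n
\end{equation}
is enough. This is the theorem of \cite{BM}, where the converse is discussed and left open.

More is known for $n=1$. Bennewitz \cite{Ben87} gave a criterion in terms of the
coefficients for regular problems. Kostenko \cite{Kos} proved that when $p_0=0$ the
inequality holds if and only if $\Re m(iy)/\Im m(iy)$ is bounded for $y>0$, and deduced a
criterion in terms of the coefficients for singular problems. He also treated potentials
for which $m$ is a Stieltjes function, and noted that the bound is necessary for every
potential.

In Section \ref{s2} we show that the matrix form of this bound is necessary and sufficient
for every $n$ and all coefficients, and that it nearly determines $K$. In Section
\ref{s3} we prove the converse of the Bennewitz conjecture and extend the conjecture
beyond the meromorphic case. In Section \ref{s4} we give criteria in terms of the
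coefficients. For instance, when $w=1$ and all $p_j\ge0$, a HELP inequality holds exactly
when $p_0=\dots=p_{n-1}=0$ and
\[
\int_0^{Cx}\frac{dt}{p_n}\ge2\int_0^x\frac{dt}{p_n}
\qquad\mbox{for some $C$ and all $x>0$.}
\]
We do not obtain a criterion in terms of the coefficients for completely arbitrary pairs
$p_n,w$ with $n\ge2$. Section \ref{s5} shows that the two natural candidates, both
correct for $n=1$, are false in that generality.

\section{A criterion on the imaginary axis}\label{s2}

For $y>0$ write $M_D(iy)=A+iB$, with $A$ Hermitian and $B>0$, and put
\[
\kappa(y)=\|B^{-1/2}AB^{-1/2}\| .
\]
Thus $\kappa(y)$ is the least number with $-\kappa(y)B\le A\le\kappa(y)B$. Since
$M_N=M_D^{-1}(-A+iB)(M_D^{-1})^*$, the matrix $M_N$ gives the same number. We also need the
Hermitian form
\[
Q[f,g]=\langle v_f,u_g\rangle+\langle u_f,v_g\rangle,\qquad Q[f]=Q[f,f],
\]
and two weakened HELP inequalities, each required for some $C$ and all $f\in\Delta$:
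\begin{align}
|Q[f]|&\le C\,\|f\|\,(\|f\|+\|\tau f\|),\tag{$H_\infty$}\\
|Q[f]|&\le C\,\|\tau f\|\,(\|f\|+\|\tau f\|).\tag{$H_0$}
\end{align}

\begin{theorem}\label{main}
A HELP inequality holds if and only if $\kappa:=\sup_{y>0}\kappa(y)$ is finite. The best
constant then satisfies
\begin{equation}\label{const}
\Bigl|\sqrt K-\bigl(\kappa+\sqrt{1+\kappa^2}\,\bigr)\Bigr|\le1 .
\end{equation}
Moreover $\kappa(y)$ is bounded on $[1,\infty)$ if and only if $(H_\infty)$ holds, and on
$(0,1]$ if and only if $(H_0)$ holds.
\end{theorem}

\subsection{Proof of the criterion}

Put $\|f\|_y^2=y\|f\|^2+y^{-1}\|\tau f\|^2$. The use of von Neumann's decomposition for
inequalities of this kind goes back to Evans and Zettl \cite{EZ}.

\begin{lemma}\label{trace}
The minimum of $\|f\|_y^2$ over all $f\in\Delta$ with $(u_f,v_f)=(u,v)$ is
\[
N_y(u,v)=|B^{1/2}u|^2+|B^{-1/2}(v-Au)|^2 .
\]
\end{lemma}

\pf Write $f=f_0+f_++f_-$, with $f_0$ in the minimal domain and $\tau f_\pm=\pm iyf_\pm$.
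The three terms are orthogonal for $\|\cdot\|_y$. If $a=u_{f_+}$ and $b=u_{f_-}$, then
$u=a+b$ and $v=Au+iB(a-b)$. So $u$ and $v$ determine $f_\pm$, and the minimum is attained
when $f_0=0$. By (\ref{im}) it equals
\[
2\langle Ba,a\rangle+2\langle Bb,b\rangle=|B^{1/2}(a+b)|^2+|B^{1/2}(a-b)|^2=N_y(u,v).
\]
\eop

\noindent{\bf Proof of Theorem \ref{main}}\ \ Put $\xi=B^{1/2}u_f$,
$\eta=B^{-1/2}(v_f-Au_f)$ and $Z=B^{-1/2}AB^{-1/2}$. Then
\[
N_y(u_f,v_f)=|\xi|^2+|\eta|^2,\qquad
Q[f]=2\langle Z\xi,\xi\rangle+2\Re\langle\eta,\xi\rangle .
\]
The matrix $\left(\begin{smallmatrix}2Z&I\\I&0\end{smallmatrix}\right)$ of the second form
has the eigenvalues $z\pm\sqrt{1+z^2}$, where $z$ runs through the eigenvalues of $Z$.
The pair $(\xi,\eta)$ is arbitrary, so Lemma \ref{trace} gives
\begin{equation}\label{exact}
\sup_{0\ne f\in\Delta}\frac{|Q[f]|}{\|f\|_y^2}=\kappa(y)+\sqrt{1+\kappa(y)^2}.
\end{equation}
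Now $\inf_{y>0}\|f\|_y^2=2\|f\|\|\tau f\|$. Hence the best constant in
$\frac12|Q[f]|\le\beta\|f\|\|\tau f\|$ is exactly $\beta=\kappa+\sqrt{1+\kappa^2}$, whether
finite or not. By (\ref{dir}),
\begin{equation}\label{DQ}
D[f]=\Re(\tau f,f)-\tfrac12Q[f],
\end{equation}
and the first term has modulus at most $\|f\|\|\tau f\|$. This proves the criterion and
(\ref{const}).

Finally, $\inf_{y\ge1}\|f\|_y^2$ lies between $\frac12$ and $2$ times
$\|f\|(\|f\|+\|\tau f\|)$. The same is true of $\inf_{y\le1}\|f\|_y^2$ and
$\|\tau f\|(\|f\|+\|\tau f\|)$. The last assertion therefore follows from (\ref{exact}).
\eop

The theorem settles the question for almost all translates of $\tau$.

\begin{corollary}
Suppose that $(H_\infty)$ holds. For almost every real $\mu$, the expression $\tau-\mu$
satisfies a HELP inequality if and only if $\Im M_D(\mu+i0)$ is positive definite.
\end{corollary}

\pf Condition $(H_\infty)$ is unchanged by translation. For almost every $\mu$ both $M_D$
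and $M_N$ have finite boundary values, so that $M_D(\mu+i0)=A_0+iB_0$ is invertible. If
$B_0>0$, the function $\kappa(y)$ of $\tau-\mu$ is bounded on $(0,1]$. Conversely, if it
is bounded by $C$, then $0\le A_0+CB_0\le2CB_0$. Hence $\ker B_0\subset\ker A_0$, and
invertibility forces $B_0>0$.
\eop

\subsection{A note on the second order case}

For $n=1$ the criterion can be expressed through the solutions of $\tau f=0$, whatever the
potential. Let $\theta_1,\theta_2$ be the solutions with $(u,v)=(1,0)$ and $(0,1)$, and let
$\alpha(x)$ be the angle between them in $L^2_w(0,x)$.

\begin{theorem}\label{angle}
Let $n=1$ and $a=\inf_{x>0}\sin\alpha(x)$. A HELP inequality holds if and only if $a>0$,
and in that case $\frac12\le a\sqrt{1+\kappa^2}\le2$.
\end{theorem}

The link between such angles and $\Im m/|m|$ at high energy is due to Langer, Pruckner and
Woracek \cite{LPW}; see also Reiffenstein \cite{Rei}. The idea of matching $x$ with $y$
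comes from subordinacy theory \cite{JL}. Lemma \ref{trace} gives a short direct argument.
\medskip

\pf Let $\Omega(x)$ be the Gram matrix of $\theta_1,\theta_2$ in $L^2_w(0,x)$. Its
determinant increases continuously from $0$ to $\infty$, by the limit-point hypothesis.
So $y=(\det\Omega(x))^{-1/2}$ takes every positive value. For $f\in\Delta$,
\[
f(t)=u_f\theta_1(t)+v_f\theta_2(t)
+\int_0^t\bigl(\theta_1(t)\theta_2(z)-\theta_2(t)\theta_1(z)\bigr)(\tau f)(z)w(z)\,dz .
\]
The integral operator has Hilbert--Schmidt norm $(\det\Omega(x))^{1/2}=1/y$ on
$L^2_w(0,x)$. Thus $u_f\theta_1+v_f\theta_2$ has norm at most $\|f\|+y^{-1}\|\tau f\|$
there, and Lemma \ref{trace} gives $y\Omega(x)\le2N_y$ as forms on $\Cc^2$. Both
$y\Omega(x)$ and $N_y$ have determinant $1$, so also $N_y\le2y\Omega(x)$. The products of
their diagonal entries are $1/\sin^2\alpha(x)$ and $1+\kappa(y)^2$ respectively. Hence
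$\frac12\le\sin\alpha(x)\sqrt{1+\kappa(y)^2}\le2$, and Theorem \ref{main} applies.
\eop

\section{The Bennewitz Conjecture and its converse}\label{s3}

Let ${\cal N}=\{f\in\Delta:\tau f=0\}$. The non-degenerate form on the right of
(\ref{green}) vanishes on the boundary values of ${\cal N}$, so $\dim{\cal N}\le n$.

\begin{theorem}\label{ben}
\begin{enumerate}
\item[(i)] If (\ref{rank}) holds, then so does $(H_0)$.
\item[(ii)] If $(H_0)$ holds, then $\rank\sigma_D+\rank\sigma_N=\dim{\cal N}$.
\item[(iii)] If $M_N$ is meromorphic near $0$, then a HELP inequality holds if and only if
(\ref{rank}) and $(H_\infty)$ both hold.
\end{enumerate}
\end{theorem}

\noindent{\bf Notes}
\begin{enumerate}
\item If $w=1$ and the coefficients are smooth on $[0,\infty)$ with $p_n>0$, then
$(H_\infty)$ is automatic, by Corollary \ref{cor}(iii) below. Part (i) is then the theorem
of \cite{BM} with meromorphy removed: $0$ may lie in the essential spectrum.
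\item The necessity of (\ref{rank}) in (iii) is the converse asked for in \cite{BM}. It is
the implication needed to exclude an inequality from the ranks computed in the third
numerical example there.
\end{enumerate}

\subsection{Proof of the theorem}

Write ${\cal N}_D=\ker T_D$ and ${\cal N}_N=\ker T_N$. These are subspaces of ${\cal N}$
with trivial intersection. The following fact is standard.

\begin{lemma}\label{mult}
$\rank\sigma_D=\dim{\cal N}_D$ and $\rank\sigma_N=\dim{\cal N}_N$.
\end{lemma}

\pf Let $\gamma\xi\in\Delta$ be the solution of $\tau\psi=i\psi$ with $u_\psi=\xi$. The
representation
\[
M_D(\lambda)=\Re M_D(i)+\gamma^*\bigl(\lambda+(\lambda^2+1)(T_D-\lambda)^{-1}\bigr)\gamma
\]
(see \cite{DM}) gives $\sigma_D=-\gamma^*P\gamma$, where $P$ is the orthogonal projection
onto ${\cal N}_D$. For $g\in{\cal N}_D$, (\ref{green}) gives
$i(\gamma\xi,g)=-\langle\xi,v_g\rangle$. So $\gamma^*$ is injective on ${\cal N}_D$, which
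proves the first equality. For the second, replace $(u,v)$ by $(v,-u)$.
\eop

\noindent{\bf Proof of Theorem \ref{ben}}\ \ (i) The spaces $U=\{u_g:g\in{\cal N}_N\}$ and
$V=\{v_h:h\in{\cal N}_D\}$ are orthogonal by (\ref{green}). By (\ref{rank}) and Lemma
\ref{mult} they span $\Cc^n$. For $f\in\Delta$, $g\in{\cal N}_N$ and $h\in{\cal N}_D$ we have
\[
\langle v_f,u_g\rangle=(\tau f,g),\qquad\langle u_f,v_h\rangle=-(\tau f,h).
\]
Hence $|P_Uv_f|+|P_Vu_f|\le C\|\tau f\|$, where $P_U,P_V$ are the orthogonal projections.
Now $(H_0)$ follows from
\[
\langle v_f,u_f\rangle=\langle P_Uv_f,u_f\rangle+\langle v_f,P_Vu_f\rangle,\qquad
|u_f|+|v_f|\le C(\|f\|+\|\tau f\|).
\]

(ii) Let $g\in{\cal N}$. Then $Q[g]=0$ by $(H_0)$. Apply $(H_0)$ to $f+tg$, divide by $|t|$
and let $t\to\infty$ along a suitable ray. We obtain
\[
2|Q[f,g]|\le C\|g\|\,\|\tau f\|\qquad(f\in\Delta).
\]
So there is an $h\in L^2_w$ with $Q[f,g]=(\tau f,h)$ for all $f\in\Delta$. Taking $f$ in
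the minimal domain shows that $h\in{\cal N}$. Then (\ref{green}) gives
\[
\langle v_f,u_g\rangle+\langle u_f,v_g\rangle=\langle v_f,u_h\rangle-\langle u_f,v_h\rangle
\qquad(f\in\Delta),
\]
that is, $u_h=u_g$ and $v_h=-v_g$. Thus $g+h\in{\cal N}_N$ and $g-h\in{\cal N}_D$. It
follows that ${\cal N}={\cal N}_D+{\cal N}_N$, and Lemma \ref{mult} gives the result.

(iii) The measure representing $M_N$ is a spectral measure of $T_N$, so $0$ is not in the
essential spectrum of $T_N$. The minimal operator therefore has closed range, and it is
injective. Hence $0$ is a point of regular type and $\dim{\cal N}=n$. By (i) and (ii),
$(H_0)$ is now equivalent to (\ref{rank}), and Theorem \ref{main} completes the proof.
\eop

\section{Criteria in terms of the coefficients}\label{s4}

Put $r=1/p_n$ and, for $0\le j,k\le n-1$,
\[
R_k(x)=\int_0^xt^{2k}r\,dt,\qquad W_j(x)=\int_0^xt^{2j}w\,dt,\qquad R=R_0,\qquad W=W_{n-1}.
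\]
An increasing function $F$ is {\em doubling} if $F(2x)\le CF(x)$, and {\em positively
increasing} if $F(Cx)\ge2F(x)$, for some $C$ and all $x>0$. Our criterion is that, for some
$C$ and all $0<x<y$,
\begin{equation}
R(y)\le2R(x)\quad\Longrightarrow\quad W(y)\le CW(x).\tag{G}
\end{equation}
For $n=1$ this is the condition of \cite{Ben87,Kos}. We shall assume one of the following:
\begin{enumerate}
\item[(a)] $R$ is doubling (and $w$ is arbitrary);
\item[(b)] $W_0$ is doubling and positively increasing (and $p_n$ is arbitrary).
\end{enumerate}
A condition holds {\em near $0$} if it holds whenever the points involved are sufficiently
small.

\begin{theorem}\label{coef}
\begin{enumerate}
\item[(i)] Suppose that (a) or (b) holds and that $p_0,\dots,p_{n-1}\ge0$. Then a HELP
inequality holds if and only if $p_0,\dots,p_{n-1}$ vanish almost everywhere and (G) holds.
\item[(ii)] Suppose that (a) or (b) holds near $0$, and that on $(0,\infty)$ the
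coefficients and $w$ are smooth, with $p_n,w>0$. Then $(H_\infty)$ holds if and only if (G)
holds near $0$.
\end{enumerate}
\end{theorem}

If $w=1$, then (b) holds and (G) says that $R$ is positively increasing. If $p_n=1$, then
(a) holds and (G) says that $W$ is doubling. Together with Theorem \ref{ben} this gives the
following result, in which the limit-point hypothesis remains in force.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] The inequality
$(\int p|f^{(n)}|^2)^2\le K\int|f|^2\int|(pf^{(n)})^{(n)}|^2$ holds for some $K$ if and
only if $\int_0^xdt/p$ is positively increasing.
\item[(ii)] The inequality
$(\int|f^{(n)}|^2)^2\le K\int|f|^2w\int|f^{(2n)}|^2/w$ holds for some $K$ if and only if
$\int_0^xt^{2n-2}w\,dt$ is doubling.
\item[(iii)] Let $w=1$, and on $(0,\infty)$ let the $p_j$ be smooth with $p_n>0$. Then
$(H_\infty)$ holds if and only if $\int_0^xdt/p_n$ is positively increasing near $0$. If
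$M_N$ is meromorphic near $0$, this condition and (\ref{rank}) are together necessary and
sufficient for a HELP inequality.
\end{enumerate}
\end{corollary}

We prove Theorem \ref{coef} in three steps: we construct test functions, use them to obtain
the inequality, and finally recover (G) from it. The argument is variational, and is related
to the interpolation approach to indefinite Sturm--Liouville problems in Parfenov's work
\cite{Par}.

Write $D_0[f,g]=\int p_nf^{(n)}\overline{g^{(n)}}$. Let ${\cal H}$ be the space of
$f\in L^2_w$ with $f^{(n-1)}$ locally absolutely continuous and $D_0[f]<\infty$, and let
${\cal H}_c$ consist of its elements which vanish on $[c,\infty)$. The indices $j$ and $k$
are always related by $j+k=n-1$.

\subsection{Test functions}

We begin with three elementary facts, each of which also has a version near $0$. First,
comparing $t$ with $x$ on either side of $x$ gives
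\begin{equation}\label{mono}
W_j(y)/W_j(x)\le W(y)/W(x)\qquad(x<y).
\end{equation}
In particular every $W_j$ is doubling if $W$ is. Secondly, (b) implies
\begin{equation}\label{bb}
W(x)\le x^{2n-2}W_0(x)\le CW(x),
\end{equation}
because at least half of $W_0(x)$ comes from an interval $[x/C',x]$. So (b) makes $W$
doubling. Thirdly, iteration of (G) shows that $R(y)\le2^NR(x)$ implies $W(y)\le C^NW(x)$.
So (a) and (G) together also make $W$ doubling.

Call compact intervals $I_1,\dots,I_n\subset(0,\infty)$ {\em separated} if
$\min I_{i+1}\ge2\max I_i$ for each $i$.

\begin{lemma}\label{cut}
Let $\rho>0$ be integrable on bounded intervals, and let $I_1,\dots,I_n\subset(0,X]$ be
separated, with $\int_{I_i}t^{2k}\rho\ge m>0$ for each $i$. Then there is a real function
$\phi$, vanishing on $[X,\infty)$ and with $\phi^{(n-1)}$ absolutely continuous, such that
\[
\phi^{(l)}(0)=\delta_{lj}\quad(0\le l<n),\qquad|\phi(t)|\le Ct^j,\qquad
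\int\frac{|\phi^{(n)}|^2}{\rho}\le\frac Cm .
\]
Here $C$ depends only on $n$. If $F(x)=\int_0^xt^{2k}\rho$ is doubling, such intervals exist
for every $X$, with $m$ a fixed positive multiple of $F(X)$.
\end{lemma}

\pf For $z\in I_1\times\dots\times I_n$, let $a_i(z)$ be the coefficient of $t^k$ in the
Lagrange polynomial $\prod_{\nu\ne i}(t-z_\nu)/(z_i-z_\nu)$. Then
\[
\sum_ia_i(z)z_i^l=\delta_{lk}\quad(0\le l<n),\qquad
|a_i(z)|z_i^k\le\prod_{\nu\ne i}\frac{z_i+z_\nu}{|z_i-z_\nu|}\le3^{n-1}.
\]
Put $m_i=\int_{I_i}t^{2k}\rho$ and give $I_i$ the probability measure
$t^{2k}\rho\,dt/m_i$. Let $\bar a_i(t)$ be the mean of $a_i(z)$ over the other variables
when $z_i=t$. Define $h=\bar a_it^{2k}\rho/m_i$ on $I_i$ and $h=0$ elsewhere. Then
\[
\int t^lh=\delta_{lk},\qquad\int t^k|h|\le n3^{n-1},\qquad
\int\frac{h^2}\rho\le\frac{n9^{n-1}}m .
\]
The function
\[
\phi(t)=\frac{(-1)^jk!}{(n-1)!}\int_t^\infty(z-t)^{n-1}h(z)\,dz
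\]
has the stated initial values, and $|\phi^{(n)}|=k!\,|h|$. Also
$|\phi^{(j)}|\le\int z^k|h|$, and $j$ integrations from $0$ give $|\phi(t)|\le Ct^j$.

For the last assertion take $I_n=[X',X]$ with $F(X')=F(X)/2$. Repeat the construction with
$X'/2$ in place of $X$ to obtain $I_{n-1}$, and so on.
\eop

\begin{lemma}\label{point}
If $W$ is doubling, then for all $f\in{\cal H}$ and $x>0$,
\[
|f^{(j)}(0)|^2\le C\Bigl(R_k(x)D_0[f]+\frac{\|f\|^2}{W_j(x)}\Bigr).
\]
If $W$ is doubling near $0$, this holds for small $x$.
\end{lemma}

\pf Apply Lemma \ref{cut} with $\rho=w$, $X=x$, and $j,k$ interchanged. It gives a function
$g$ supported in $[0,x]$, with $g^{(l)}(0)=\delta_{lk}$, $\int rg^2\le CR_k(x)$ and
$\int|g^{(n)}|^2/w\le C/W_j(x)$. Integration by parts gives
\[
\pm f^{(j)}(0)=\int_0^x\bigl(f^{(n)}g-(-1)^nfg^{(n)}\bigr),
\]
and the Cauchy--Schwarz inequality finishes the proof.
\eop

The next lemma is the main step. It lowers $D_0$ by a fixed factor while keeping the initial
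values.

\begin{lemma}\label{replace}
Suppose that $W$ is doubling and (G) holds. Then for each $f\in{\cal H}$ there is a
$\phi\in{\cal H}$ with
\begin{equation}\label{rep}
u_\phi=u_f,\qquad D_0[\phi]\le\tfrac14D_0[f],\qquad\|\phi\|\le C\|f\|,
\end{equation}
where $C$ does not depend on $f$. If the hypotheses hold only near $0$, then for each $c>0$
there is a $\Lambda$ such that (\ref{rep}) can be achieved with $\phi\in{\cal H}_c$ whenever
$D_0[f]\ge\Lambda\|f\|^2$.
\end{lemma}

\pf If $D_0[f]=0$, take $\phi=f$. Otherwise put $c_j=f^{(j)}(0)$. It is enough to find, for
each $j$, a function $\phi_j$ with $\phi_j^{(l)}(0)=\delta_{lj}$ and
\begin{equation}\label{each}
D_0[c_j\phi_j]\le\frac{D_0[f]}{4n^2},\qquad\|c_j\phi_j\|\le C\|f\|,
\end{equation}
for then $\phi=\sum c_j\phi_j$ satisfies (\ref{rep}).

Suppose first that $R_k(x)W_j(x)<\|f\|^2/D_0[f]$ for all $x$. Then $W_j(\infty)<\infty$, and
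Lemma \ref{point} gives $|c_j|^2\le C\|f\|^2/W_j(\infty)$. So $\phi_j=t^j/j!$ will do.

Otherwise choose $x$, depending on $j$, with $R_k(x)W_j(x)=\|f\|^2/D_0[f]$. Lemma
\ref{point} gives
\begin{equation}\label{cj}
|c_j|^2\le CR_k(x)D_0[f]=C\|f\|^2/W_j(x).
\end{equation}
Let $N$ be a large integer. Put $b_0=x$, and define $I_i=[a_i,b_i]$ for $1\le i\le n$ by
\[
a_i=2b_{i-1},\qquad R(b_i)=2^NR(a_i).
\]
These intervals are separated, and
\[
\int_{I_i}t^{2k}r\ge(2^N-1)x^{2k}R(x)\ge(2^N-1)R_k(x).
\]
By doubling, (G) and (\ref{mono}), we have $W_j(b_n)\le C_NW_j(x)$. Lemma \ref{cut} with
$\rho=r$ now gives $\phi_j$, supported in $[0,b_n]$, with
\[
D_0[\phi_j]\le\frac C{(2^N-1)R_k(x)},\qquad\|\phi_j\|^2\le CC_NW_j(x).
\]
The constants $C$ here and in (\ref{cj}) do not depend on $N$. So (\ref{each}) holds once
$N$ is fixed sufficiently large. If some $b_i$ fails to exist, then
$R(\infty)\le2^NR(a_i)$. The same reasoning then gives $W_j(\infty)\le C_NW_j(x)$, and we
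take $\phi_j=t^j/j!$.

In the local case, a large $\Lambda$ ensures that $x$ exists and is small. Since $b_n\to0$
as $x\to0$, the construction then takes place in as small a neighbourhood of $0$ as we
please.
\eop

\subsection{Sufficiency}

When all $p_j\ge0$, put ${\cal F}=\{f\in{\cal H}:D[f]<\infty\}$.

\begin{lemma}\label{form}
If all $p_j\ge0$, then ${\cal F}$ is complete for the norm $(D[f]+\|f\|^2)^{1/2}$, it
contains $\Delta$, and (\ref{dir}) holds for all $f\in\Delta$ and $g\in{\cal F}$.
\end{lemma}

\pf Along a Cauchy sequence the $n$th derivatives converge in $L^1$ on bounded intervals.
Convergence in $L^2_w$ then forces the initial values to converge, so the lower derivatives
converge locally uniformly. Completeness follows by Fatou's lemma.

Let $T$ be the selfadjoint operator of the closed form $D$ on ${\cal F}$. For $f$ in its
domain and $g\in\Delta_0$ with $v_g=0$, (\ref{dir}) gives $(Tf,g)=D[f,g]=(f,\tau g)$. Such
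$g$ form a core for $T_N$, so $T\subset T_N$, and hence $T=T_N$. The remaining assertions
therefore hold for $f$ in the domain of $T_N$. They also hold for $f\in\Delta_0$, and these
two spaces span $\Delta$.
\eop

\noindent{\bf Sufficiency in Theorem \ref{coef}(i)}\ \ Here $D=D_0$ and ${\cal F}={\cal H}$,
and $W$ is doubling. For $f\in\Delta$ take $\phi$ as in (\ref{rep}). By Lemma \ref{form},
\[
D[f]=D[f,\phi]+(\tau f,f-\phi)\le\tfrac12D[f]+(1+C)\|f\|\|\tau f\| .
\]
This is a HELP inequality.
\eop

For part (ii) we localise. If $f\in{\cal H}_c$, then
$|f^{(j)}|\le c^{k}(R(c)D_0[f])^{1/2}$. So we may fix $c$ so small that
\begin{equation}\label{pert}
|D[f,g]-D_0[f,g]|\le\tfrac18(D_0[f]D_0[g])^{1/2}\qquad(f,g\in{\cal H}_c).
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ near $0$ and to $0$ on $[c/2,\infty)$.
The commutator of $\tau$ and $\chi$ has order less than $2n$ and is supported in a compact
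subset of $(0,c)$, where the coefficients are smooth. The usual interior estimate therefore
gives
\begin{equation}\label{chi}
\|\tau(\chi f)\|\le C\bigl(\|f\|_{L^2_w(0,c)}+\|\tau f\|_{L^2_w(0,c)}\bigr).
\end{equation}

\noindent{\bf Sufficiency in Theorem \ref{coef}(ii)}\ \ Since $Q[\chi f]=Q[f]$, it is enough
by (\ref{chi}) to prove $(H_\infty)$ for $f\in\Delta\cap{\cal H}_c$. Either
$D_0[f]\le\Lambda\|f\|^2$, or Lemma \ref{replace} supplies $\phi\in{\cal H}_c$. In the
second case (\ref{pert}) and (\ref{dir}) give
\[
\bigl(\tfrac78-\tfrac9{16}\bigr)D_0[f]\le\Re D[f,f-\phi]=\Re(\tau f,f-\phi)
\le(1+C)\|f\|\|\tau f\| .
\]
In both cases $|D[f]|\le C\|f\|(\|f\|+\|\tau f\|)$, and $(H_\infty)$ follows from
(\ref{DQ}).
\eop

\subsection{Necessity}

We treat the two parts together. In (i), assume a HELP inequality, and let
${\cal G}={\cal F}$ and $s>0$. In (ii), assume $(H_\infty)$, and let ${\cal G}={\cal H}_c$
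and $s\ge1$. Define
\[
E_s(\xi)=\min\{D[f]+s\|f\|^2:f\in{\cal G},\ u_f=\xi\},
\]
and let $f_s$ be the minimiser. We claim that
\begin{equation}\label{equi}
E_s(\xi)\le Cs\|f_s\|^2,
\end{equation}
with $C$ independent of $s$ and $\xi$.

The Euler equation says that $D[f_s,g]+s(f_s,g)=0$ for all $g\in{\cal G}$ with $u_g=0$. In
(i) it implies that $f_s\in\Delta$ and $\tau f_s=-sf_s$. Then
$D[f_s]\le\sqrt K\,s\|f_s\|^2$, which gives (\ref{equi}). In (ii) it implies that
$\tau f_s=-sf_s$ on $(0,c)$, so that $\chi f_s\in\Delta_0$. Using the Euler equation with
$g=(1-\chi)f_s$ and integrating by parts, we find
\[
E_s(\xi)=D[f_s,\chi f_s]+s(f_s,\chi f_s)=-\tfrac12Q[\chi f_s].
\]
Now (\ref{equi}) follows from $(H_\infty)$ and (\ref{chi}).

Use $f_s$ as a competitor for $E_{s/2}$. By (\ref{equi}), there is a $q<1$ with
$E_{s/2}\le E_s-\frac s2\|f_s\|^2\le qE_s$. Since $E_s$ increases with $s$, it follows that
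\begin{equation}\label{decay}
E_{s'}(\xi)\le q^mE_s(\xi)\qquad\mbox{whenever }s\ge2^ms',
\end{equation}
provided, in (ii), that $s'\ge1$.

In (i) this gives $D[f_s]\to0$ as $s\to0$. Take $\xi$ to be the initial values of $t^j/j!$.
Then $f_s^{(n)}\to0$ in $L^1$ on bounded intervals, so $f_s^{(j)}\to1$ locally uniformly.
As $\int p_j|f_s^{(j)}|^2\to0$, we conclude that $p_j=0$ almost everywhere for each $j<n$.
Thus in both parts $D$ is comparable with $D_0$ on ${\cal G}$.

Now let $x<y$ satisfy $R(y)\le2R(x)$, and put
\[
s=\frac1{R(x)W(x)},\qquad s'=\frac1{R(x)W(y)} .
\]
In (ii) we take $y<c$ so small that $s'\ge1$ and the local hypotheses apply. To prove (G)
we must bound $s/s'$. Below, $\varepsilon$ and $C$ denote positive constants independent of
$x$ and $y$.

Suppose that (a) holds, and take $\xi=(0,\dots,0,1)$. Lemma \ref{cut}, with $\rho=r$, $k=0$
and $X=x$, gives
\[
E_s(\xi)\le C\bigl(1/R(x)+sW(x)\bigr)=2C/R(x).
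\]
If $u_f=\xi$ and $D_0[f]\le1/(4R(y))$, then $|f^{(n-1)}-1|\le\frac12$ on $[0,y]$, and so
$|f(t)|\ge t^{n-1}/(2(n-1)!)$ there. Hence
\[
E_{s'}(\xi)\ge\varepsilon\min\{1/R(y),\,s'W(y)\}\ge\varepsilon/(2R(x)).
\]
By (\ref{decay}), $s/s'$ is bounded.

Suppose instead that (b) holds, and consider
\[
e(s)=\sup_{0\ne f\in{\cal G}}\frac{|f^{(n-1)}(0)|^2}{D[f]+s\|f\|^2}
=\sup_{\xi\ne0}\frac{|\xi_{n-1}|^2}{E_s(\xi)} .
\]
By (\ref{decay}), $e(s)\le q^me(s')$ whenever $s\ge2^ms'$. Lemma \ref{point}, applied at $y$
with $j=n-1$, gives
\[
e(s')\le C\bigl(R(y)+1/(s'W(y))\bigr)\le3CR(x).
\]
For a lower bound take $f(t)=\frac1{(n-1)!}\int_t^x(z-t)^{n-1}r(z)\,dz$ on $[0,x]$, and
$f=0$ beyond $x$. Then $|f^{(n-1)}(0)|=D_0[f]=R(x)$, and by (\ref{bb})
\[
s\|f\|^2\le sR(x)^2x^{2n-2}W_0(x)\le CR(x).
\]
Hence $e(s)\ge\varepsilon R(x)$, and again $s/s'$ is bounded. This completes the proof of
Theorem \ref{coef}.
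\eop

\section{Examples}\label{s5}

The following equations show that $(H_\infty)$ is a genuine condition, and that the
restrictions in Theorems \ref{angle} and \ref{coef} cannot simply be deleted.

\begin{description}
\item[Equation 1] Let $w=1$, let the $p_j$ be smooth on $(0,\infty)$ with $p_n>0$, and let
$p_n=x\log^2x$ near $0$. The endpoint $0$ is regular, but $R(x)=1/|\log x|$ is not
positively increasing near $0$. By Corollary \ref{cor}(iii) and Theorem \ref{main} there is
no HELP inequality, whatever the lower order coefficients and the ranks of the residues may
be.

\item[Equation 2] Let $\tau=\ell^2-16$, where $\ell=-d^2/dx^2+x^2$. It is shown in
\cite{BM} that $\sigma_D$ and $\sigma_N$ both have rank $1$, so a HELP inequality holds. Let
$\theta_\pm$ be the even solution of $\ell\theta=\pm4\theta$ with $\theta_\pm(0)=1$. Then
$\theta_--\theta_+$ and $\theta_-+\theta_+$ solve $\tau f=0$, with Dirichlet and Neumann
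conditions respectively. The standard asymptotics of Kummer's function give
$\theta_\pm(x)\sim c_\pm x^{-1/2\mp2}e^{x^2/2}$ with $c_\pm\ne0$. So the angle between
these two solutions in $L^2(0,x)$ tends to $0$. The analogue of Theorem \ref{angle} is
therefore false for $n=2$.

\item[Equation 3] For each $n\ge2$ we construct an expression which satisfies (G) but has no
HELP inequality. Take $p_0=\dots=p_{n-1}=0$ and $r=w$, where $w=m_i/\epsilon_i$ on
$J_i=[i,i+\epsilon_i]$ for $i=1,2,\dots$, and $w=1$ elsewhere. The numbers $m_i$ and
$\epsilon_i<\frac12$ will be chosen inductively. Cutting off on the intervals
$[i+\frac12,i+1]$, where the coefficients are constant, shows that $\Delta_0$ is dense in
$\Delta$. So infinity is of limit-point type.

Let $h=1/m_i$ on $J_i$ and $h=0$ elsewhere, and put
\[
(Sg)(t)=\frac1{(n-1)!}\int_t^\infty(z-t)^{n-1}g(z)w(z)\,dz,\qquad f=S^2h .
\]
Then $f\in\Delta_0$, $\tau f=(-1)^nh$, $\|\tau f\|^2=1/m_i$ and $D[f]=\|Sh\|^2$. Let
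$\epsilon_i\to0$ with $m_i$ fixed. Then $Sh\to(i-t)^{n-1}/(n-1)!$ uniformly on $[0,i]$, and
$Sh\to0$ uniformly on $J_i$ because $n\ge2$. Hence $D[f]$ and $\|f\|$ have positive limits
which do not depend on $m_i$. We may therefore choose first $m_i\ge2R(i)$ large, and then
$\epsilon_i$ small, so that $D[f]>i\|f\|\|\tau f\|$. Thus no HELP inequality holds.

On the other hand $R(x+2)\ge3R(x)$ for all $x$. If $x\ge4$ and $R(y)\le2R(x)$, it follows
that $y<x+2$ and
\[
W(y)\le2(x+2)^{2n-2}R(x),\qquad W(x)\ge\tfrac23(x-2)^{2n-2}R(x).
\]
This proves (G) for $x\ge4$. For $x<4$ it follows from continuity and the fact that $r=w=1$
on $[0,1)$.
\end{description}

\begin{thebibliography}{99}
\bibitem{Ben84} C. Bennewitz, A general version of the Hardy--Littlewood--P\'olya--Everitt
(HELP) inequality, {\em Proc. Roy. Soc. Edinburgh A} 97 (1984), 9--20.
\bibitem{Ben87} C. Bennewitz, The HELP inequality in the regular case, in {\em General
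Inequalities 5}, Birkh\"auser, 1987, 337--346.
\bibitem{BEM} B. M. Brown, W. D. Evans and M. Marletta, The HELP inequality for Hamiltonian
systems, {\em J. Inequal. Appl.} 4 (1999), 57--81.
\bibitem{BM} B. M. Brown and M. Marletta, On a conjecture of Bennewitz, and the behaviour of
the Titchmarsh--Weyl matrix near a pole, arXiv:math/9801051.
\bibitem{DM} V. A. Derkach and M. M. Malamud, Generalized resolvents and the boundary value
problems for Hermitian operators with gaps, {\em J. Funct. Anal.} 95 (1991), 1--95.
\bibitem{Dias} N. G. J. Dias, Ph.D. thesis, University of Wales, Cardiff, 1994.
\bibitem{EZ} W. D. Evans and A. Zettl, Norm inequalities involving derivatives, {\em Proc.
Roy. Soc. Edinburgh A} 82 (1978), 51--70.
\bibitem{Ev} W. N. Everitt, On an extension to an integro-differential inequality of Hardy,
Littlewood and P\'olya, {\em Proc. Roy. Soc. Edinburgh A} 69 (1972), 295--333.
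\bibitem{JL} S. Jitomirskaya and Y. Last, Power-law subordinacy and singular spectra I,
{\em Acta Math.} 183 (1999), 171--189.
\bibitem{Kos} A. Kostenko, The similarity problem for indefinite Sturm--Liouville operators
and the HELP inequality, {\em Adv. Math.} 246 (2013), 368--413; arXiv:1207.2586.
\bibitem{Lan} M. Langer, A general HELP inequality connected with symmetric operators,
{\em Proc. R. Soc. A} 462 (2006), 587--606.
\bibitem{LPW} M. Langer, R. Pruckner and H. Woracek, Canonical systems whose Weyl
coefficients have dominating real part, arXiv:2108.10162.
\bibitem{Nai} M. A. Naimark, {\em Linear Differential Operators, Part II}, Ungar, 1968.
\bibitem{Par} A. I. Parfenov, On an embedding criterion for interpolation spaces and
application to indefinite spectral problems, {\em Siberian Math. J.} 44 (2003), 638--644.
\bibitem{Rei} J. Reiffenstein, A quantitative formula for the imaginary part of a Weyl
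coefficient, {\em J. Spectr. Theory} 13 (2023).
\end{thebibliography}
\end{document}
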